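\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pr}{\mathbin{\rotatebox[origin=c]{180}{$\&$}}}
\newcommand{\tn}{\otimes}
\newcommand{\cov}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{MLL proof equivalence is PSPACE-complete:\\ a short proof by bin covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two proofs in multiplicative linear logic (MLL) are equivalent when one can be
turned into the other by permuting inferences. Heijltjes and Houston showed
that, once the units are present, deciding this is PSPACE-complete. We give a
short and elementary proof of their theorem. It uses sequents whose proof nets
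are forests, with each forest describing a way of covering bins by items of
given sizes. Rewiring a net amounts to moving items between bins, and a
counting argument shows that such moves simulate Nondeterministic Constraint
Logic. Hardness follows even for sequents in which a single formula contains
pars, and that formula is a tensor of pars of the unit~$1$.
\end{abstract}

\section{Introduction}

A sequent proof puts its inferences in an order, much of which is irrelevant.
For multiplicative linear logic without units, proof nets \cite{Gir87,DR89}
discard exactly the irrelevant part, so that two proofs can be compared by
comparing their nets. With units, a net must also attach each $\bot$ to the
rest of the proof by a \emph{jump}. Equivalent proofs then correspond to nets
that are connected by \emph{rewiring} one jump at a time
\cite{Tri94,BCST96,Hug05,Hug12}.

Heijltjes and Houston \cite{HH14,HH16} proved that this equivalence is
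PSPACE-complete. Hence, unless $\mathrm{P}=\mathrm{PSPACE}$, MLL proofs have no
canonical representation that can be both computed and compared in polynomial
time. Their reduction starts from the constraint logic of Hearn and Demaine
\cite{HD05,HD09} and builds a formula for every edge and every vertex of a
constraint graph. Its main difficulty is to prevent an edge from supplying
weight to the wrong vertex. This calls for nested gadgets, arithmetic
modulo~$3$, and an amplification of weights to outnumber the unintended
linkings that remain. The verification uses the theory of empires in one
direction, and a seven-stage exchange between gadgets in the other.

The idea of the present proof is to leave almost all movement unrestricted. We
pass through a puzzle in which items are moved between bins, one at a time,
while the contents of each bin must stay above a given size. The largest items,
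called tokens, are as large as the total surplus of all bins. So whenever a
token moves, the remaining items fill every bin exactly, and we choose the
sizes so that an exact filling describes a legal state of the constraint graph.
What happens between two token moves need not be analysed at all. The puzzle
translates into MLL without gadgets: an item is a tensor of $\bot$s and a bin
is a par of $1$s. We rely on the same background results as \cite{HH16}, namely
the correspondence between proofs and nets, the hardness of constraint logic,
and Savitch's theorem. The price of the simpler argument is a reduction of
higher polynomial degree.

Several ingredients come from \cite{HH16}. Our sequents are those that appear
there as an illustration of NP-hardness, following Kanovich \cite{Kan92} and
Lincoln and Winkler \cite{LW94}, together with the extra $1$s that are called
absorbers there. The double exchange of jumps, the parity obstruction and its
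repair by a single swap are also due to Heijltjes and Houston, who showed that
parity classifies the nets of par-free sequents with at least two tensors of
$\bot$s. We prove all that we need of this, obtaining parity from a
determinant.

On the combinatorial side, the closest work is that of Kam, Kamali, Miller and
Nishimura \cite{KKMN24}. They prove that reconfiguring bin packings is strongly
NP-hard, using a large item that can move only when the small ones are tightly
packed; see also Ito and Demaine \cite{ID14} for subset sums. We use such a
bottleneck at every step of a computation, and this is what gives
PSPACE-hardness. Cardinal et al.\ \cite{CDEHW20} prove strong
PSPACE-completeness for a different numerical puzzle, in which up to three
elements of a subset change at once and its sum stays fixed.

\section{MLL}

We work in the unit-only fragment, whose formulae are
\[
  A,B ::= \bot \mid 1 \mid A\pr B \mid A\tn B .
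\]
A \emph{sequent} is a multiset of formulae in which all occurrences of units
and connectives carry distinct names. Proofs are built from the following
rules, which preserve names.
\[
  \frac{}{\;1\;}\qquad\quad
  \frac{\Gamma}{\Gamma,\bot}\qquad\quad
  \frac{\Gamma,A,B}{\Gamma,A\pr B}\qquad\quad
  \frac{\Gamma,A\qquad \Delta,B}{\Gamma,\Delta,A\tn B}
\]
The bracketing of repeated tensors and pars will play no role.

A \emph{permutation} reverses the order of two consecutive inferences, where
the lower does not act on the formula introduced by the upper, and keeps the
subproofs above them and the conclusion below them. In particular, a
$\bot$-inference below a tensor may pass into either premise. The full list is
displayed in \cite[Figure~4]{HH16}.

\begin{defi}
Proofs $\Pi$ and $\Pi'$ are \emph{equivalent}, written $\Pi\sim\Pi'$, if a
sequence of permutations leads from one to the other. \emph{MLL proof
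equivalence} asks, given $\Pi$ and $\Pi'$, whether $\Pi\sim\Pi'$.
\end{defi}

\section{Proof nets}

We use the nets of Hughes \cite{Hug05,Hug12}, in which all jumps end at
occurrences of~$1$.

\begin{defi}
A \emph{linking} $\ell$ for a sequent $\Gamma$ maps each occurrence $j$ of
$\bot$ to an occurrence $\ell(j)$ of $1$, its \emph{target}. A \emph{switching
graph} is obtained from the syntax forest of $\Gamma$ by deleting one of the
two argument edges of each par, and adding an edge from each $j$ to $\ell(j)$.
The linking is a \emph{net} if all its switching graphs are trees. A
\emph{rewiring} passes from one net to another by changing one target. We write
$\ell\sim\ell'$ if a sequence of rewirings leads from $\ell$ to $\ell'$.
\end{defi}

A proof $\Pi$ of $\Gamma$ \emph{sequentialises} $\ell$ if, for every $j$, the
target $\ell(j)$ occurs in the premise of the inference that introduces $j$.

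\begin{thm}[\cite{DR89,BCST96,Hug05,Hug12}]\label{thm:nets}
Every net has a sequentialisation, which can be found in polynomial time. If
$\Pi$ and $\Pi'$ sequentialise nets $\ell$ and $\ell'$ for the same sequent,
then $\Pi\sim\Pi'$ if and only if $\ell\sim\ell'$.
\end{thm}

The algorithm is the usual one: remove an outermost par or $\bot$ if there is
one, and otherwise an outermost tensor whose removal disconnects the net.

\section{Encoding bin covering}\label{sec:bins}

In this section we introduce the puzzle and the sequent that expresses it.

\begin{defi}
A \emph{bin system} consists of finitely many \emph{items} $x$, with
\emph{sizes} $s(x)$, and at least two \emph{bins} $b$, with \emph{demands}
$c(b)$. Sizes and demands are positive integers, written in unary. A
\emph{covering} is a function $f$ from items to bins under which every bin $b$
has non-negative \emph{surplus}
\[
  \sum_{f(x)=b}s(x)\;-\;c(b).
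\]
A \emph{move} passes from one covering to another by changing the bin of one
item. We write $f\sim g$ if a sequence of moves leads from $f$ to $g$.
\end{defi}

The total surplus $p=\sum_x s(x)-\sum_b c(b)$ is the same for all coverings,
and we assume $p\geq0$. An item is \emph{spare} in a covering if it has size
$p$ and its bin has surplus $p$. In other words, the remaining items meet every
demand exactly.

\begin{defi}\label{def:sequent}
The \emph{encoding} of a bin system with bins $b_1,\dots,b_n$ and items
$x_1,\dots,x_q$ is the sequent
\[
  \Gamma\;=\;P_{b_1}\tn\dots\tn P_{b_n},\;\;Q_{x_1},\dots,Q_{x_q},\;\;
  \underbrace{1,\dots,1}_{p}
\]
where
\[
  P_b=\underbrace{1\pr\dots\pr1}_{c(b)+1}
  \qquad\text{and}\qquad
  Q_x=\underbrace{\bot\tn\dots\tn\bot}_{s(x)+1}.
\]
The $1$s in $P_b$ are the \emph{cells} of $b$, the last $p$ formulae are the
\emph{absorbers}, and the $\bot$s in $Q_x$ are the \emph{legs} of $x$.
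\end{defi}

Until the end of Section~\ref{sec:rewiring}, all linkings are for this sequent.
The \emph{jump graph} of a linking $\ell$ is the bipartite multigraph with the
items on one side and the cells and absorbers on the other, in which each leg
$j$ of an item $x$ is an edge from $x$ to $\ell(j)$.

\begin{lem}\label{lem:forest}
A linking is a net if and only if its jump graph is a disjoint union of trees
$T_b$, one for each bin $b$, where $T_b$ contains all the cells of $b$.
\end{lem}

\begin{proof}
A switching cuts the syntax tree of $P_b$ into disjoint paths, each containing
one cell. Call a cell \emph{selected} if its path contains the root of $P_b$.
One cell of each bin is selected, and every such selection arises from some
switching. Contract each path to its cell, each $Q_x$ to a vertex $x$, and the
tensors joining the $P_b$ to one vertex $o$. These contractions do not affect
whether the switching graph is a tree. The result is the jump graph together
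with edges from $o$ to the selected cells. It is a tree exactly when the jump
graph is a forest with one selected cell in each component.

If the jump graph has the stated form, this holds for every selection.
Conversely, suppose that it holds for every selection. Fix one, and let $T_b$
be the component of the selected cell of $b$. Changing the selection for $b$
alone shows that every other cell of $b$ lies in $T_b$ too.
\end{proof}

For a net $\ell$, let $\cov\ell$ send the items of $T_b$ to $b$. The tree $T_b$
has $s(x)+1$ edges for each of its items $x$, and it has one more vertex than
it has edges. Therefore
\begin{equation}\label{eq:count}
  \sum_{x\in T_b}s(x)\;-\;c(b)\;=\;\text{the number of absorbers in }T_b ,
\end{equation}
and $\cov\ell$ is a covering.

Every covering arises in this way. Fix, once and for all, a cell $r_b$ of each
bin $b$, its \emph{centre}. Given a covering, allot to each bin as many
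absorbers as its surplus. These absorbers and the $c(b)$ cells other than $r_b$
can be shared out so that each item $x$ in $b$ receives exactly $s(x)$ of them,
its \emph{leaves}. Link one leg of $x$ to $r_b$ and one to each leaf. We call
any net of this form a \emph{star net}; see Figure~\ref{fig:star}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[one/.style={circle,draw,inner sep=1.8pt},
                    itm/.style={circle,fill,inner sep=2.2pt}]
  \node[one] (c1) at (0,0) {};   \node[one] (c2) at (.8,0) {};
  \node[one] (r)  at (1.6,0) {}; \node[one] (q)  at (4.4,0) {};
  \node[one] (c3) at (5.2,0) {}; \node[one] (u)  at (3,1.8) {};
  \node[itm,label=above:$x$] (x) at (.8,1.1) {};
  \node[itm,label=above:$y$] (y) at (4.8,1.1) {};
  \node[itm,label=left:$z$]  (z) at (3,1.1) {};
  \draw[rounded corners] (-.35,-.3) rectangle (1.95,.3);
  \draw[rounded corners] (4.05,-.3) rectangle (5.55,.3);
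  \draw (x)--(c1) (x)--(c2) (x)--(r) (y)--(q) (y)--(c3) (z)--(u) (z)--(r);
  \draw[dashed] (z)--(q);
\end{tikzpicture}
\caption{The jump graph of a star net, for bins of demand $2$ and $1$ and items
$x,y,z$ of size $2,1,1$. The leaf of $z$ is an absorber, so one rewiring
(dashed) takes $z$ to the other bin.}
\label{fig:star}
\end{figure}

\section{Rewiring proof nets}\label{sec:rewiring}

We now show that rewiring a net amounts to moving items, apart from a sign.

\subsection{Moving items}

\begin{lem}\label{lem:project}
If $\ell\sim\ell'$ then $\cov\ell\sim\cov{\ell'}$.
\end{lem}

\begin{proof}
Consider a single rewiring, of a leg in $T_b$. If the new target is in $T_b$,
the covering does not change. If it is in another tree $T_{b'}$, then a subtree
passes from $T_b$ to $T_{b'}$. Move the items of this subtree one at a time.
Throughout, $b$ holds at least its final contents and $b'$ at least its initial
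contents, so every stage is a covering.
\end{proof}

For the converse we first disregard the order of the legs within an item. A
\emph{twist} is a permutation $\pi$ of the legs that keeps each leg in its own
item. If $\ell$ is a net then so is $\ell\pi=\ell\circ\pi$, as it has the same
jump graph up to the names of edges. It follows that $\ell\sim\ell'$ implies
$\ell\pi\sim\ell'\pi$.

We need just one explicit sequence of rewirings, the double exchange of
\cite{HH16}. Let $j,j'$ be two legs of an item $x$ and let $k,k'$ be two legs
of another item $y$, where $j$ and $k$ have the same target $r$. Change the
targets of $(j,j';k,k')$ as follows.
\begin{equation}\label{eq:six}
\begin{aligned}
 (r,u;\,r,v)&\;\to\;(v,u;\,r,v)\;\to\;(v,u;\,r,u)\;\to\;(v,r;\,r,u)\\
            &\;\to\;(v,r;\,v,u)\;\to\;(u,r;\,v,u)\;\to\;(u,r;\,v,r)
\end{aligned}
\end{equation}
At each stage the four legs form a path through the same five vertices
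$x,y,r,u,v$, so each stage is a net by Lemma~\ref{lem:forest}. After three
steps, $x$ and $y$ have traded their neighbours $u$ and $v$. After six, the
original net has been twisted by $(j\,j')(k\,k')$.

\begin{lem}\label{lem:stars}
Suppose that for each bin $b$, the tree $T_b$ has the same vertices in the net
$\ell$ as in the net $\ell'$. Then $\ell\sim\ell'\pi$ for some twist $\pi$.
\end{lem}

\begin{proof}
Root each $T_b$ at $r_b$. For each of its items in turn, rewire the leg that
leads to its parent so that it leads to $r_b$. Each step re-attaches a subtree
at the root, and the result is a star net. We may thus assume that $\ell$ and
$\ell'$ are both star nets. Up to a twist, they then differ only in how the
leaves in each tree are shared among its items. The first three steps of
\eqref{eq:six}, with $r=r_b$, exchange any two leaves of different items in
$T_b$, and such exchanges lead from any sharing to any other.
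\end{proof}

\begin{lem}\label{lem:lift}
If $\cov\ell\sim g$ then there is a net $\ell'\sim\ell$ with $\cov{\ell'}=g$.
\end{lem}

\begin{proof}
It suffices to treat one move, of an item $x$ from $b$ to $b'$. The surplus of
$b$ is at least $s(x)$, so by \eqref{eq:count} the tree $T_b$ has at least
$s(x)$ absorbers. By Lemma~\ref{lem:stars}, $\ell$ is equivalent to a star net
with the same covering in which all leaves of $x$ are absorbers. Now rewire the
remaining leg of $x$ from $r_b$ to $r_{b'}$.
\end{proof}

\subsection{Parity}

It remains to decide which twists can be undone by rewiring. In the presence of
a spare item, they are exactly those that are even permutations.

\begin{lem}\label{lem:even}
If $\cov\ell$ has a spare item, then $\ell\sim\ell\pi$ for every even twist
$\pi$.
\end{lem}

\begin{proof}
The set $H$ of twists $\pi$ with $\ell\sim\ell\pi$ is closed under products,
and is unchanged when $\ell$ is replaced by an equivalent net. As in the
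previous proof, we may therefore assume that $\ell$ is a star net in which the
leaves of the spare item $x$ are absorbers. Let $j$ be the leg of $x$ that
leads to the centre.

The group of twists is generated by transpositions of two kinds: $(j\,j')$,
where $j'$ is another leg of $x$, and $(k\,k')$, where $k$ and $k'$ are legs of
one other item. Both kinds exist, since sizes and demands are positive. We can
rewire $j$ to the target of $k$ and then apply \eqref{eq:six}, so $H$ contains
every product of two generators of different kinds. If $\alpha,\alpha'$ are of
the same kind, choose $\beta$ of the other kind; then
$\alpha\alpha'=(\alpha\beta)(\beta\alpha')\in H$. Thus $H$ contains every
product of an even number of generators.
\end{proof}

The invariant that excludes odd twists comes from the reduced incidence matrix
of a tree, familiar from the matrix-tree theorem.

\begin{lem}\label{lem:sign}
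Each net has a sign $\sgn\ell=\pm1$, computable in polynomial time, such that
equivalent nets have the same sign and $\sgn(\ell\pi)=\sgn\ell\cdot\sgn\pi$ for
every twist $\pi$.
\end{lem}

\begin{proof}
Merge all centres into one root, so that the jump graph becomes a tree. The set
$U$ of its other vertices does not depend on $\ell$, and there are $|U|$ legs.
Write $[u]\in\mathbb Q^U$ for the basis vector of $u\in U$, and put $[u]=0$ for
the root. With the legs and $U$ in a fixed order, form the square matrix that
has the row $[x]-[\ell(j)]$ for each leg $j$ of each item $x$. A signed sum of
the rows along a path from $u$ to $v$ gives $[u]-[v]$. Taking $v$ to be the
root shows that the rows span $\mathbb Q^U$, so the determinant is non-zero.
Let $\sgn\ell$ be its sign.

A twist permutes the rows, which gives the stated formula. Rewiring a leg $j$
of $x$ from $u$ to $v$ adds $[u]-[v]$ to row $j$. Deleting $j$ cuts the tree in
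two, and both $u$ and $v$ lie in the part without $x$. So $[u]-[v]$ is a signed
sum of other rows, and the determinant is unchanged.
\end{proof}

\begin{prop}\label{prop:bins-to-nets}
Given a bin system and coverings $f$ and $g$, where $g$ has a spare item, one
can compute in polynomial time nets $\ell$ and $\ell'$ for its encoding such
that $f\sim g$ if and only if $\ell\sim\ell'$.
\end{prop}

\begin{proof}
Take star nets with $\cov\ell=f$ and $\cov{\ell'}=g$. If their signs differ,
swap the targets of two legs of one item in $\ell'$, so that the signs agree.
If $\ell\sim\ell'$ then $f\sim g$ by Lemma~\ref{lem:project}.

Suppose that $f\sim g$. Lemma~\ref{lem:lift} gives $\ell''\sim\ell$ with
$\cov{\ell''}=g$. By \eqref{eq:count}, in both $\ell'$ and $\ell''$ all
absorbers lie in the tree of the spare item. Lemma~\ref{lem:stars} therefore
applies, and $\ell\sim\ell''\sim\ell'\pi$ for some twist $\pi$. This twist is
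even by Lemma~\ref{lem:sign}, so $\ell'\pi\sim\ell'$ by Lemma~\ref{lem:even}.
\end{proof}

\section{Constraint logic}

A \emph{constraint graph} is a finite undirected graph in which each edge $e$
has a weight $w(e)\in\{1,2\}$. A \emph{configuration} is an orientation of the
edges in which every vertex has incoming weight at least $2$. We write
$C\sim D$ if the configuration $D$ can be reached from $C$ by reversing one
edge at a time, passing only through configurations.

\begin{thm}[\cite{HD05}; {\cite[Theorem~5.15]{HD09}}]\label{thm:ncl}
Given a constraint graph and configurations $C$ and $D$, it is PSPACE-complete
to decide whether $C\sim D$.
\end{thm}

It is convenient to rephrase the constraints as a competition for resources.
Fix a constraint graph with $m\geq1$ edges that has a configuration. Each edge
gives two \emph{arcs}, one for each direction, and we regard an orientation as
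a set of $m$ arcs. Let $d(v)$ be the weighted degree of $v$, so that the
constraint at $v$ says that its outgoing weight is at most $d(v)-2$.

The \emph{stock} $R$ is the multiset that contains each edge once and each
vertex $v$ exactly $d(v)-2$ times. If the arc $a$ directs the edge $e$ away
from $v$, its \emph{claim} $R_a$ is the multiset that contains $e$ once and $v$
exactly $w(e)$ times. Then, for any set $C$ of $m$ arcs,
\begin{equation}\label{eq:stock}
  C\text{ is a configuration}\quad\Longleftrightarrow\quad
  \sum_{a\in C}R_a\subseteq R\ \text{ as multisets.}
\end{equation}
Indeed, the inclusion says that $C$ uses each edge at most once, hence exactly
once, and that it respects the bound on outgoing weight at each vertex.

\section{Encoding constraint logic}

We turn the constraint graph into a bin system with a bin for each arc. A token
in this bin marks the arc as chosen. To fill the bin exactly, the token must be
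accompanied by coins that represent the claim of the arc. A bin without a token
is filled by two other items instead, a filler and a plug. Whatever is not in
use is kept in one further bin, the store.

The values of the coins come from the standard construction of sets with
distinct sums by means of power sums. Number the vertices and edges together as
$1,\dots,N$. The stock has at most $5m\leq5N$ elements, and a claim has at most
three. Put
\[
  M=6N^4,\qquad L=M^4,\qquad K=(m+2)L,\qquad
  \sigma(i)=1+iM+i^2M^2+i^3M^3,
\]
and extend $\sigma$ to multisets by summation.

\begin{lem}\label{lem:coins}
For every arc $a$ and every multiset $X\subseteq R$, both $\sigma(R_a)$ and
$\sigma(X)$ are less than $L$. If they are equal then $X=R_a$.
\end{lem}

\begin{proof}
For a multiset $Y$ of at most $5N$ elements of $\{1,\dots,N\}$, the numbers
$|Y|$, $\sum_{i\in Y}i$, $\sum_{i\in Y}i^2$ and $\sum_{i\in Y}i^3$ are less
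than $M$. They are therefore the digits of $\sigma(Y)$ in base $M$, and
$\sigma(Y)<L$. If $\sigma(X)=\sigma(R_a)$, then $|X|=|R_a|\leq3$ and the first
three power sums agree. By Newton's identities,
$\prod_{i\in X}(t-i)=\prod_{i\in R_a}(t-i)$ as polynomials in $t$.
\end{proof}

\begin{defi}
The bin system of the constraint graph has a bin of demand $K+\sigma(R_a)$ for
each arc $a$, also called $a$, and a \emph{store} of demand $mL+\sigma(R)$. Its
items are
\begin{itemize}
  \item $m+1$ \emph{tokens} of size $K$;
  \item $m$ \emph{fillers} of size $K-L$;
  \item a \emph{plug} of size $L+\sigma(R_a)$ for each arc $a$;
  \item a \emph{coin} of size $\sigma(i)$ for each element $i$ of $R$, counted
        with multiplicity.
\end{itemize}
A covering is \emph{standard} for a configuration $C$ if it is obtained as
follows. Each arc $a\in C$ receives a token and coins forming $R_a$, as
\eqref{eq:stock} allows. Each of the other $m$ arcs receives a filler and its
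own plug. The store receives the remaining plugs and coins. The last token is
put in any bin.
\end{defi}

Before the last token is placed, every demand is met exactly. For the arcs this
is immediate, and the store holds
\[
  \sum_{a\in C}\bigl(L+\sigma(R_a)\bigr)
  \;+\;\Bigl(\sigma(R)-\sum_{a\in C}\sigma(R_a)\Bigr)\;=\;mL+\sigma(R).
\]
So the total surplus is $K$, and the last token is spare. No item is larger
than $K$, and every demand is less than $2K=O(N^{17})$. The system and its
standard coverings can thus be written down, in unary, in polynomial time.

\subsection{Completeness}

\begin{lem}\label{lem:complete}
Let $f$ and $g$ be standard for $C$ and $D$. If $C\sim D$ then $f\sim g$.
\end{lem}

\begin{proof}
First let $C=D$. Then $f$ and $g$ differ only in the position of the spare
token, which can move freely, and by permutations of tokens, of fillers, and of
equal coins. To exchange the spare with another token, move it to the bin of
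that token, which then becomes the spare. To exchange two other items of equal
size, $x$ in $b$ and $y$ in $b'$, move the spare to $b$, then $x$ to $b'$, then
$y$ to $b$. Hence $f\sim g$.

It now suffices to reach \emph{some} standard covering for $D$ when $D$ is
obtained from $C$ by replacing one arc $a$ with its reverse $a'$. Note that a
filler, of size $(m+1)L$, covers the store by itself, and that a token with the
plug of an arc covers that arc.
\begin{enumerate}
  \item Move the spare token to $a'$, then the filler from $a'$ to the store,
        then the plug of $a$ from the store to $a$.
  \item The bins $a$, $a'$ and the store are now covered without their coins.
        These are the coins not held by the arcs of $C\cap D$, so by
        \eqref{eq:stock} for $D$ they include $R_{a'}$. Move coins forming
        $R_{a'}$ to $a'$, and gather the others in the store.
  \item Move the plug from $a'$ to the store, then the filler from the store
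        to $a$.
\end{enumerate}
The result is standard for $D$, with the token in $a$ as its spare.
\end{proof}

\subsection{Soundness}

\begin{lem}\label{lem:bottleneck}
In any move of a token, the other $m$ tokens occupy the arcs of a
configuration.
\end{lem}

\begin{proof}
Each bin is without the moving token either before or after the move, so the
other items cover every bin. They do so exactly, since the token is as large as
the total surplus. The demand of the store is less than $K$, and that of an arc
is less than $2K$, so the other tokens lie in $m$ distinct arcs. In such an arc
$a$, the items that accompany the token have total size $\sigma(R_a)<L$. All of
them are therefore coins, and by Lemma~\ref{lem:coins} they form $R_a$. The
claims of the $m$ arcs are thus met from the stock simultaneously, and
\eqref{eq:stock} applies.
\end{proof}

\begin{lem}\label{lem:sound}
Let $f$ and $g$ be standard for $C$ and $D$. If $f\sim g$ then $C\sim D$.
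\end{lem}

\begin{proof}
Take a sequence of moves from $f$ to $g$, and let $C_1,\dots,C_t$ be the
configurations that Lemma~\ref{lem:bottleneck} gives for its successive token
moves. Put $C_0=C$ and $C_{t+1}=D$. For $0\leq i\leq t$, after exactly $i$
token moves there is a token in every arc of $C_i\cup C_{i+1}$. As there are
only $m+1$ tokens, $C_i$ and $C_{i+1}$ differ in the direction of at most one
edge.
\end{proof}

\section{Proof equivalence is PSPACE-complete}

Composing the two encodings gives the theorem of Heijltjes and Houston.

\begin{thm}
Deciding whether two MLL proofs are equivalent is PSPACE-complete under
polynomial-time many-one reductions. It remains so for proofs of the unit-only
sequents of Definition~\ref{def:sequent}.
\end{thm}

\begin{proof}
A proof has one inference for each unit and connective of its conclusion, so
all proofs of a sequent have size polynomial in that sequent. A
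non-deterministic algorithm can guess permutations one at a time, storing only
the current proof, and accept when it reaches the second one. By Savitch's
theorem that $\mathrm{NPSPACE}=\mathrm{PSPACE}$ \cite{Sav70}, the problem is in
PSPACE.

For hardness, take a constraint graph with configurations $C$ and $D$. Compute
its bin system and standard coverings $f$ and $g$ for $C$ and $D$. Since $g$
has a spare item, Proposition~\ref{prop:bins-to-nets} provides nets $\ell$ and
$\ell'$. Let $\Pi$ and $\Pi'$ be sequentialisations of them. All this takes
polynomial time, and
\[
  C\sim D\quad\Longleftrightarrow\quad f\sim g
  \quad\Longleftrightarrow\quad \ell\sim\ell'
  \quad\Longleftrightarrow\quad \Pi\sim\Pi' .
\]
The first equivalence is Lemmas~\ref{lem:complete} and~\ref{lem:sound}, the
second is Proposition~\ref{prop:bins-to-nets}, and the third is
Theorem~\ref{thm:nets}. Hardness now follows from Theorem~\ref{thm:ncl}.
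\end{proof}

The same holds when atoms and atomic axioms are added to the calculus: the
argument for membership still applies, and a unit-only sequent acquires no new
proofs.

\end{document}
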